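\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hen}{\mathcal{H}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Afr}{\mathfrak{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{crl}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[Time-convexity of the entropy by resampling]{Time-convexity of the entropy in Brenier's multiphase model: a proof by resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

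\begin{abstract}
In Brenier's multiphase relaxation of the incompressible Euler equation on a convex domain, the entropy averaged over the phases is convex in time. This conjecture of Brenier was first proved by Lavenant, and the existing proofs all deform the phases by the heat flow. We give a proof that uses no flow and no differential equation. On a time grid, we redraw the position of a particle conditionally on the mean of its neighbouring positions. This preserves incompressibility and does not increase the action, and the data processing inequality then reduces the statement to a classical inequality for a single phase. The argument applies to every solution.
\end{abstract}

\maketitle

\section{Introduction and main result}

According to Arnold \cite{Arnold}, the Euler equation of an ideal incompressible fluid describes geodesics among volume-preserving maps. To obtain minimizing geodesics, Brenier \cite{Brenier1989,Brenier1999} relaxed the problem by letting the fluid be a mixture of interpenetrating phases. The fluid fills a domain $\Omega$ of volume $1$, with Lebesgue measure $\Leb$. The phases are labelled by the points $\alpha$ of a probability space $(\Afr,\theta)$, and the phase $\alpha$ has a probability distribution $\rho^\alpha_t$ and a velocity $\mathbf v^\alpha_t$. Given $\rho^\alpha_0$ and $\rho^\alpha_1$, one solves
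\begin{equation}
\label{eq:brenier}
\min\left\{ \int_\Afr\int_0^1\int_\Omega \frac12|\mathbf v^\alpha_t|^2 \dd\rho^\alpha_t \dd t \dd\theta(\alpha) \ :\ \partial_t\rho^\alpha_t+\nabla\cdot(\rho^\alpha_t\mathbf v^\alpha_t)=0,\quad \int_\Afr\rho^\alpha_t\dd\theta(\alpha)=\Leb \right\},
\end{equation}
with no flux through $\partial\Omega$. A formal computation led Brenier \cite[Section 4]{Brenier2003} to conjecture that, for convex $\Omega$, the averaged entropy
\[
H(t)=\int_\Afr\int_\Omega\rho^\alpha_t\ln\rho^\alpha_t \dd x\dd\theta(\alpha)
\]
is convex. The computation involves the Laplacian of the pressure, and the known regularity of solutions does not justify it. Lavenant \cite{Lavenant} settled the conjecture with two theorems. First, if $\int_0^1H$ is finite for some solution, then exactly one solution minimizes this integral, and $H$ is convex along it. Second, if $H(0)$ and $H(1)$ are finite, then $H\leqslant\max(H(0),H(1))$ along some solution. We obtain both from the following statement, made precise in Theorem \ref{thm:main} and Corollary \ref{cor:lavenant}.

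\begin{theo*}
If $\Omega$ is convex, then $H:[0,1]\to[0,+\infty]$ is convex along every solution of \eqref{eq:brenier}.
\end{theo*}

Our contribution is the proof. We know of three earlier ones, and each is built on the heat flow. Lavenant discretizes time, penalizes both the constraint and the entropy, applies the Evolution Variational Inequality (EVI) of the Neumann heat flow, and takes three successive limits. Baradat and Monsaingeon \cite{BM}, who work on the torus and already treat all solutions, run the heat flow for a duration depending on $t$ and estimate the action and the Fisher information of the resulting curve; this estimate is extended to metric spaces in \cite{MTV}. The shortest deduction is that of Chaintron and Lacker \cite[Section 4.5]{CL}, and it combines four theorems. The entropy has an EVI gradient flow \cite[Theorem 11.2.1]{AGS}. This flow solves the heat equation \cite[Theorem 11.2.8]{AGS}, so it preserves the constraint. The EVI passes to the length metric induced on the constraint set \cite[Theorem 3.5]{AES}. Finally, the EVI implies geodesic convexity \cite[Theorem 3.2]{DS}.

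The first of these four theorems is itself derived from an inequality about a single unconstrained phase, the convexity of the entropy along generalized geodesics, recalled in \eqref{eq:mccann} below. We go from that inequality directly to the result, using only Jensen's inequality and compactness. None of the four theorems is needed, and nothing is differentiated in time.

\bigskip

Here is the idea. Pick a phase $\alpha$ and a particle of this phase at random, and call $X_-,X,X_+$ its positions at three consecutive times of a uniform grid. Incompressibility says that $X$ is uniform on $\Omega$, so the averaged entropy at the middle time is the mutual information $I(\alpha;X)$. Let $M=(X_-+X_+)/2$. Since
\[
|X-X_-|^2+|X-X_+|^2=2|X-M|^2+\tfrac12|X_+-X_-|^2,
\]
both the action and the constraint see $X$ only through the law of the pair $(X,M)$. We may therefore discard $X$ and draw a new position $X'$ from the conditional law of $X$ given $M$, \emph{without looking at $\alpha$}. Then $X'$ carries no more information about $\alpha$ than $M$ does. As $M$ lies in $\Omega$, the information $I(\alpha;M)$ is at most the averaged entropy of $M$, and \eqref{eq:mccann} bounds the latter by the mean of the averaged entropies of $X_-$ and $X_+$. This gives convexity on the grid. To keep the discrete objects close to a prescribed solution, we give one grid point a third neighbour with a small weight.

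Several ingredients are borrowed. The formulation by measures on curves, the use of a time grid and the arguments of Sections \ref{sec:selection} and \ref{sec:parametric} come from \cite{Lavenant}. The description of a discrete geodesic by projections of midpoints can be found in Brenier's work, for instance in \cite{Brenier2014}. Without the constraint, the bound on the entropy at a point by its values at the neighbours is the Jensen inequality for barycenters of Agueh and Carlier \cite{AC}. Conditional resampling and data processing are standard tools; their use to handle the incompressibility constraint is, to our knowledge, new.

\bigskip

Section \ref{sec:prelim} contains the setting and the statements. The theorem is proved in Section \ref{sec:discrete}, which works on a grid, and Section \ref{sec:limit}, which passes to continuous time. Section \ref{sec:complements} is independent of that proof. It supplies the existence and uniqueness assertions contained in Lavenant's theorems, and the translation to the labelled problem \eqref{eq:brenier}.

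\section{Notations, preliminary results and the continuous problem}
\label{sec:prelim}

Throughout, $\Omega\subset\R^d$ is a compact convex set of volume $1$. Spaces $\Prob(\cdot)$ of Borel probability measures carry the weak topology, and $\#$ denotes push-forward. If $F\geqslant0$ is lower semicontinuous (l.s.c.), then so is $P\mapsto\int F\dd P$. A \emph{random measure} is a random element $\mu$ of $\Prob(\Omega)$, and $\E\mu\in\Prob(\Omega)$ is its mean.

\subsection{Optimal transport and entropy}

The quadratic Wasserstein distance $W_2$ metrizes the compact space $\Prob(\Omega)$, and $W_2^2$ is jointly convex. The relative entropy is $\Hen(\mu|\nu)=\int f\ln f\dd\nu$ if $\mu=f\nu$, and $+\infty$ if $\mu\not\ll\nu$. The entropy $\Hen(\mu):=\Hen(\mu|\Leb)$ is nonnegative and l.s.c.\ on $\Prob(\Omega)$, and strictly convex where it is finite. For a Markov kernel $K$, write $K\mu=\int K(z,\cdot)\dd\mu(z)$. The data processing inequality reads
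\begin{equation}
\label{eq:dpi}
\Hen(K\mu|K\nu)\leqslant\Hen(\mu|\nu).
\end{equation}
It is Jensen's inequality: if $\mu=f\nu$, $Z\sim\nu$ and $Z'\sim K(Z,\cdot)$, then the density of $K\mu$ with respect to $K\nu$ at $Z'$ is $\E[f(Z)|Z']$.

By Brenier's theorem \cite{Brenier1991}, if $\mu\ll\Leb$, the optimal plan from $\mu$ to $\nu$ is unique and is induced by a map, characterized as the gradient of a convex function that sends $\mu$ to $\nu$. The one substantial result that we use about these maps is the following. Let $\mu,\nu_1,\dots,\nu_n\in\Prob(\Omega)$ have finite entropy, let $F_i$ be the optimal map from $\mu$ to $\nu_i$, and let $\lambda_i>0$ have sum $1$. Then
\begin{equation}
\label{eq:mccann}
\Hen\Big(\big(\textstyle\sum_i\lambda_iF_i\big)\#\mu\Big)\leqslant\sum_i\lambda_i\Hen(\nu_i).
\end{equation}
This is McCann's argument \cite{McCann}: one has $\Hen(\nabla u\#\mu)=\Hen(\mu)-\int\ln\det D^2u\dd\mu$ for convex $u$, and $\ln\det$ is concave on positive symmetric matrices. For $n=2$ it is stated in \cite[Proposition 9.3.9]{AGS}. The general case follows by induction, since a convex combination of gradients of convex functions is again one.

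We also need a crude way of making entropies finite. For $\eps>0$, partition $\Omega$ into finitely many Borel cells of positive volume and diameter at most $\eps$, for instance the Voronoi cells of a finite $\eps/2$-net. Let $\Pi_\eps\mu$ be obtained by spreading uniformly over each cell the mass that $\mu$ gives to it. The map $\Pi_\eps$ is Borel and commutes with means, and there is a constant $C_\eps\in(0,+\infty)$ such that, for all $\mu$,
\begin{equation}
\label{eq:cells}
\Pi_\eps\Leb=\Leb,\qquad W_2(\Pi_\eps\mu,\mu)\leqslant\eps,\qquad \Hen(\Pi_\eps\mu)\leqslant C_\eps .
\end{equation}

\subsection{The action of a curve}

Let $\Gamma=C([0,1],\Prob(\Omega))$, with the uniform distance. A \emph{grid} is a set $T=\{0=t_0<\dots<t_N=1\}$. We put
\[
A_T(\rho):=\sum_{k=1}^N\frac{W_2^2(\rho_{t_{k-1}},\rho_{t_k})}{2(t_k-t_{k-1})},\qquad A(\rho):=\sup_TA_T(\rho).
\]
By the triangle and Cauchy--Schwarz inequalities, $A_T\leqslant A_{T'}$ when $T\subset T'$. The functional $A$ is the usual action $\frac12\int_0^1|\dot\rho_t|^2\dd t$, where $|\dot\rho_t|$ is the metric speed.\footnote{Cauchy--Schwarz gives $A\leqslant\frac12\int|\dot\rho_t|^2$, and shows that $\rho$ is absolutely continuous if $A(\rho)<+\infty$. Averaging over translated grids of step $h$ gives $\int_0^{1-h}h^{-2}W_2^2(\rho_t,\rho_{t+h})\dd t\leqslant2A(\rho)$, and Fatou's lemma yields the reverse inequality.} Equivalently, it is the least kinetic energy of a velocity field that transports $\rho$ \cite[Theorem 8.3.1]{AGS}, so the velocities can be eliminated from \eqref{eq:brenier}.

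\subsection{The continuous problem and the statements}

As in \cite{Lavenant}, we forget the labels and keep only the law of the curve $\rho^\alpha$. The boundary datum is a law $\gamma$ for the pair $(\rho_0,\rho_1)$ such that $\E_\gamma\rho_0=\E_\gamma\rho_1=\Leb$. Whenever $P$ is the law of a family of random measures $(\rho_i)$, we write
\[
H_P(i):=\E_P\Hen(\rho_i)\in[0,+\infty].
\]

\begin{defi}
The law of a family $(\rho_t)_{t\in S}$, where $\{0,1\}\subset S\subset[0,1]$, is \emph{admissible} if $(\rho_0,\rho_1)$ has law $\gamma$ and $\E\rho_t=\Leb$ for every $t\in S$. For $Q\in\Prob(\Gamma)$, let $\A(Q):=\E_QA(\rho)$. The continuous problem is
\begin{equation}
\label{eq:CP}
\tag{CP}
V:=\inf\{\A(Q)\ :\ Q\in\Prob(\Gamma)\text{ admissible}\},
\end{equation}
and a \emph{solution} is an admissible $Q\in\Prob(\Gamma)$ with $\A(Q)=V<+\infty$.
\end{defi}

\begin{theo}
\label{thm:main}
For every solution $Q$ of \eqref{eq:CP}, the function $H_Q:[0,1]\to[0,+\infty]$ is convex.
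\end{theo}

Call $\int_0^1H_Q(t)\dd t$ the \emph{total entropy} of $Q$. Combined with Propositions \ref{prop:existence} and \ref{prop:selection}, the theorem immediately gives the two main results of \cite{Lavenant}.

\begin{crl}
\label{cor:lavenant}
\textup{(a)} If $H_\gamma(0)$ and $H_\gamma(1)$ are finite, then \eqref{eq:CP} has a solution, and every solution satisfies $H_Q\leqslant\max(H_\gamma(0),H_\gamma(1))$ on $[0,1]$.

\textup{(b)} If some solution has finite total entropy, then exactly one solution has minimal total entropy, and its averaged entropy is convex.
\end{crl}

\section{Analysis of the problem on a grid}
\label{sec:discrete}

\subsection{Resampling}

\begin{lm}
\label{lem:resampling}
Let $\mu,\nu_1,\dots,\nu_n$ be random measures on a probability space $(\Afr,\theta)$, all of finite expected entropy, with $\E\mu=\Leb$. Let $\lambda_i>0$ have sum $1$. Then there is a random measure $\mu'$ on the same space such that
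\[
\E\mu'=\Leb,\qquad
\sum_i\lambda_i\,\E W_2^2(\mu',\nu_i)\leqslant\sum_i\lambda_i\,\E W_2^2(\mu,\nu_i),\qquad
\E\Hen(\mu')\leqslant\sum_i\lambda_i\,\E\Hen(\nu_i).
\]
\end{lm}

\begin{proof}
Draw $\alpha$ with law $\theta$, and then $X$ with law $\mu^\alpha$. Let $F_i^\alpha$ be the optimal map\footnote{It can be taken jointly measurable in $(\alpha,x)$. Indeed the optimal plan $\pi_i^\alpha$ is measurable in $\alpha$ \cite[Corollary 5.22]{Villani}, and $F_i^\alpha(x)$ is the conditional expectation of $y$ given $(\alpha,x)$ under $\theta(\mathrm d\alpha)\pi_i^\alpha(\mathrm dx,\mathrm dy)$.} from $\mu^\alpha$ to $\nu_i^\alpha$, and set
\[
Y_i:=F_i^\alpha(X),\qquad M:=\sum_i\lambda_iY_i .
\]
Since $\Omega$ is convex, $M\in\Omega$. Let $K(z,\cdot)$ be the conditional law of $X$ given $M=z$; we do not condition on $\alpha$ here. Given $(\alpha,X)$, draw $X'$ with law $K(M,\cdot)$, so that
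\begin{equation}
\label{eq:samelaw}
(X',M)\text{ has the same law as }(X,M).
\end{equation}
Given $\alpha$, the point $M$ has law $\sigma^\alpha:=(\sum_i\lambda_iF_i^\alpha)\#\mu^\alpha$, and $X'$ has law $\mu'^\alpha:=K\sigma^\alpha$.

\emph{Incompressibility.} The measure $\E\mu'$ is the law of $X'$. By \eqref{eq:samelaw} it is also the law of $X$, which is $\Leb$.

\emph{Cost.} For every $x$ we have $\sum_i\lambda_i|x-Y_i|^2=|x-M|^2+\sum_i\lambda_i|M-Y_i|^2$. Given $\alpha$, the pair $(X',Y_i)$ is a coupling of $\mu'^\alpha$ and $\nu_i^\alpha$. Hence, by \eqref{eq:samelaw},
\[
\sum_i\lambda_i\,\E W_2^2(\mu',\nu_i)\leqslant\sum_i\lambda_i\,\E|X'-Y_i|^2=\sum_i\lambda_i\,\E|X-Y_i|^2=\sum_i\lambda_i\,\E W_2^2(\mu,\nu_i).
\]

\emph{Entropy.} By \eqref{eq:mccann}, $\E\Hen(\sigma)\leqslant\sum_i\lambda_i\,\E\Hen(\nu_i)<+\infty$. The mean $\bar\sigma:=\E\sigma$ belongs to $\Prob(\Omega)$, so $0\leqslant\Hen(\bar\sigma)\leqslant\E\Hen(\sigma)$, and $K\bar\sigma=\E\mu'=\Leb$. By \eqref{eq:dpi} and Fubini's theorem,
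\[
\E\Hen(\mu')=\E\Hen(K\sigma|K\bar\sigma)\leqslant\E\int_\Omega\sigma\ln\frac{\sigma}{\bar\sigma}\dd x=\E\Hen(\sigma)-\Hen(\bar\sigma)\leqslant\E\Hen(\sigma).\qedhere
\]
\end{proof}

\subsection{The discrete problem}

Fix a solution $Q$ of \eqref{eq:CP} and times $0\leqslant a<c<b\leqslant1$. Theorem \ref{thm:main} asserts that
\begin{equation}
\label{eq:goal}
H_Q(c)\leqslant\ell:=\frac{b-c}{b-a}H_Q(a)+\frac{c-a}{b-a}H_Q(b),
\end{equation}
so we may assume that $H_Q(a)$ and $H_Q(b)$ are finite.

Let $\eps>0$, let $\kappa:=\eps/C_\eps$, and let $T$ be any grid containing $a,c,b$. We add to $T$ an extra index $*$, which will be a third neighbour of $c$. Let $\K$ be the set of laws $P$ of families $(\rho_i)_{i\in T\cup\{*\}}$ such that
\begin{enumerate}
\item[(i)] the law of $(\rho_t)_{t\in T}$ is admissible;
\item[(ii)] the laws of $\rho_a$, $\rho_b$, $\rho_*$ under $P$ are respectively those of $\rho_a$, $\rho_b$, $\Pi_\eps\rho_c$ under $Q$;
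\item[(iii)] $\E_P\big[A_T(\rho)+\frac\kappa2W_2^2(\rho_c,\rho_*)\big]\leqslant V+\kappa\eps^2$.
\end{enumerate}
The discrete problem is
\begin{equation}
\label{eq:DP}
\tag{DP}
\min\Big\{\sum_{t\in T\cap(a,b)}H_P(t)\ :\ P\in\K\Big\}.
\end{equation}

\begin{prop}
\label{prop:discrete}
Problem \eqref{eq:DP} has a minimizer $P$, and $H_P(c)\leqslant\ell+\eps$.
\end{prop}

\begin{proof}
Take $\rho$ with law $Q$, restrict it to $T$ and set $\rho_*=\Pi_\eps\rho_c$. Then (i) and (ii) hold, and (iii) holds with $\kappa\eps^2/2$ to spare. By \eqref{eq:cells}, for small $\eta$ the three conditions survive when each $\rho_t$, $t\in T\cap(a,b)$, is replaced by $\Pi_\eta\rho_t$. So the infimum in \eqref{eq:DP} is finite. It is attained at some $P$, because $\K$ is compact and the objective is l.s.c. In particular $H_P$ is finite on $T\cap[a,b]$, and $H_P(*)\leqslant C_\eps$.

Let $t\in T\cap(a,b)$. The terms of (iii) that involve $\rho_t$ are $\frac12\sum_jw_j\,\E_PW_2^2(\rho_t,\rho_j)$. Here $j$ runs over the two grid neighbours $t_-<t<t_+$, with $w_j=1/|j-t|$, and also over $*$, with $w_*=\kappa$, if $t=c$. Apply Lemma \ref{lem:resampling} to $\mu=\rho_t$ and these $\rho_j$, with weights proportional to $w_j$. Replacing $\rho_t$ by $\mu'$ gives another element of $\K$, so $H_P(t)\leqslant\E\Hen(\mu')$ by minimality. Therefore $\sum_jw_j(H_P(j)-H_P(t))\geqslant0$. As $\kappa(H_P(*)-H_P(c))\leqslant\kappa C_\eps=\eps$, this yields
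\[
\frac{H_P(t_+)-H_P(t)}{t_+-t}-\frac{H_P(t)-H_P(t_-)}{t-t_-}\geqslant
\begin{cases}
0&\text{if }t\neq c,\\
-\eps&\text{if }t=c.
\end{cases}
\]
Thus $t\mapsto H_P(t)+\frac\eps2|t-c|$ is convex on $T\cap[a,b]$. Since $H_P=H_Q$ at $a$ and $b$, the bound follows.
\end{proof}

\section{From the grid to continuous time}
\label{sec:limit}

We only need the convergence of the minimal actions. For a grid $T$, let $V_T$ be the infimum of $\E A_T(\rho)$ over the admissible laws of families $(\rho_t)_{t\in T}$. By restriction, $V_T\leqslant V_{T'}\leqslant V$ when $T\subset T'$.

\begin{lm}
\label{lem:values}
We have $\sup_TV_T=V$. If $V$ is finite, then \eqref{eq:CP} has a solution.
\end{lm}

\begin{proof}
We may assume that $V':=\sup_TV_T$ is finite. Let $T_n$ be the grid of step $2^{-n}$ and $D=\bigcup_nT_n$. Take an admissible law $P_n$ on the grid $T_n$ with $\E_{P_n}A_{T_n}\leqslant V'+1/n$, and set $\rho_t=\Leb$ for $t\in D\setminus T_n$. Since $\Prob(\Omega)^D$ is compact and metrizable, a subsequence of $(P_n)$ converges to some $P$, which is admissible. Each $A_{T_m}$ is continuous and is at most $A_{T_n}$ for $n\geqslant m$, so $\E_PA_{T_m}\leqslant V'$. By monotone convergence, $B:=\sup_mA_{T_m}$ satisfies $\E_PB\leqslant V'$.

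For $s,t\in D$ we have $W_2^2(\rho_s,\rho_t)\leqslant2B|t-s|$. So $\rho$ extends almost surely to a curve in $\Gamma$, measurably since each value of the extension is a limit of coordinates. By continuity, $A(\rho)=B$ and $\E\rho_t=\Leb$ for all $t\in[0,1]$. The law of this curve is admissible and has action at most $V'\leqslant V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove \eqref{eq:goal}. Given $\eps>0$, and hence $\kappa$, Lemma \ref{lem:values} provides a grid $T\ni a,c,b$ with $V_T\geqslant V-\kappa\eps^2$. Let $P_\eps$ be a minimizer of \eqref{eq:DP} on this grid. By (i) and (iii),
\[
\frac\kappa2\,\E_{P_\eps}W_2^2(\rho_c,\rho_*)\leqslant V+\kappa\eps^2-V_T\leqslant2\kappa\eps^2,
\]
so $\E_{P_\eps}W_2(\rho_c,\rho_*)\leqslant2\eps$. With (ii) and \eqref{eq:cells}, this gives $|\E_{P_\eps}f(\rho_c)-\E_Qf(\rho_c)|\leqslant3\eps$ for every $1$-Lipschitz function $f$ on $\Prob(\Omega)$. As $\eps\to0$, the law of $\rho_c$ under $P_\eps$ therefore converges to its law under $Q$. By lower semicontinuity and Proposition \ref{prop:discrete},
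\[
H_Q(c)\leqslant\liminf_{\eps\to0}H_{P_\eps}(c)\leqslant\ell.\qedhere
\]
\end{proof}

\section{Existence, selection and the parametric formulation}
\label{sec:complements}

The facts in this section are known. We prove them so that Corollary \ref{cor:lavenant} does not depend on \cite{Lavenant}.

\subsection{Existence of a solution}

In \cite{Lavenant}, the finiteness of $V$ is deduced from the case of the cube \cite{Brenier1989,AF} by a change of variables. We instead run Brenier's one-dimensional construction along random chords, as in the hit-and-run sampler \cite{Smith}.

\begin{prop}
\label{prop:existence}
For every boundary datum $\gamma$, problem \eqref{eq:CP} has a solution.
\end{prop}

\begin{proof}
By Lemma \ref{lem:values} it suffices to show that $V<+\infty$. Let $R$ be the diameter of $\Omega$. Draw independently a uniform unit vector $e$ and a uniform $u\in[-1,1]$. For $x\in\Omega$, let $L\leqslant R$ be the length of the chord $\Omega\cap(x+\R e)$. A particle leaves $x$ with velocity $uLe$ and reverses direction at the ends of this chord. Call $G_s(x,\cdot)$ its law at time $s\in[0,1]$. Then $W_2(G_s\mu,G_{s'}\mu)\leqslant R|s-s'|$ for all $\mu$.

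On a chord, this motion is a rotation of a circle of length $2L$ folded in two. Since $u$ is symmetric, it preserves the uniform measure of the chord, so $G_s\Leb=\Leb$ by Fubini's theorem. At time $1$ the particle is uniform on its chord, so polar coordinates around $x$ give $G_1(x,\cdot)\geqslant(R^d|\mathbb S^{d-1}|)^{-1}\Leb$. Fix $q\in(0,1)$ such that $G_1(x,\cdot)\geqslant(1-q)\Leb$ for all $x$. By induction on $k$, for each $\mu$ there are $\mu_k\in\Prob(\Omega)$ with
\[
G_sG_1^k\mu=(1-q^k)\Leb+q^kG_s\mu_k\qquad(k\geqslant0,\ s\in[0,1]).
\]
By convexity of $W_2^2$, the path $s\mapsto G_sG_1^k\mu$ has speed at most $Rq^{k/2}$. Concatenate these paths, spending time $\frac12(1-\sqrt q)q^{k/2}$ on the $k$-th. This joins $\mu$ to $\Leb$ in time $1/2$ with speed at most $2R/(1-\sqrt q)$, by means of kernels that fix $\Leb$ and do not depend on $\mu$. For $(\rho_0,\rho_1)$ with law $\gamma$, go in this way from $\rho_0$ to $\Leb$, and then backwards from $\Leb$ to $\rho_1$. The law of the resulting curve is admissible and has finite action.
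\end{proof}

\subsection{The solution with minimal total entropy}
\label{sec:selection}

\begin{prop}
\label{prop:selection}
If some solution of \eqref{eq:CP} has finite total entropy, then exactly one solution has minimal total entropy.
\end{prop}

\begin{proof}
The functional $A=\sup_TA_T$ is convex and l.s.c. Its sublevel sets are compact by the Arzel\`a--Ascoli theorem, as $W_2^2(\rho_s,\rho_t)\leqslant2A(\rho)|t-s|$. So the set of solutions is closed and tight, hence compact. By Fatou's lemma $\rho\mapsto\int_0^1\Hen(\rho_t)\dd t$ is l.s.c.\ on $\Gamma$. The total entropy is thus l.s.c., and it attains its minimum over the solutions.

Let $Q^1$ and $Q^2$ be two minimizers. Gluing them along $\gamma$ gives random curves $\rho^1\sim Q^1$ and $\rho^2\sim Q^2$ with the same endpoints. The law of $(\rho^1+\rho^2)/2$ is admissible, and it is a solution because $A$ is convex. By strict convexity of $\Hen$, its total entropy is below the minimum unless, almost surely, $\rho^1_t=\rho^2_t$ for almost every $t$. The curves being continuous, $Q^1=Q^2$.
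\end{proof}

\subsection{Return to labelled phases}
\label{sec:parametric}

With the velocities eliminated, \eqref{eq:brenier} asks to minimize $\int A(\rho^\alpha)\dd\theta$ over the measurable incompressible families $\alpha\mapsto\rho^\alpha\in\Gamma$ with prescribed endpoints. Let $\gamma$ be the law of these endpoints. The law of any such family is admissible, with the same action and the same averaged entropy. Conversely, given an admissible $Q$, let $\rho^\alpha$ be the mean curve of $Q$ conditioned on having the endpoints prescribed for $\alpha$. This family is incompressible and has the right endpoints. By Jensen's inequality, its action is at most $\A(Q)$ and its averaged entropy is at most $H_Q$.

The two problems therefore have the same value. The law of any solution of \eqref{eq:brenier} then solves \eqref{eq:CP}, and Theorem \ref{thm:main} gives the theorem of the introduction. The same correspondence carries over the existence assertions of Corollary \ref{cor:lavenant}. Uniqueness in (b) follows by averaging two families label by label, as in the proof of Proposition \ref{prop:selection}.

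\end{document}
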